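\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fzn}{F(2^{\Z^n})}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A linear bound for regulated partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuous and Borel regulation numbers $\gamma_c(n)$ and $\gamma_B(n)$ measure how many rectangles must meet at a point in a clopen, respectively Borel, rectangular partition of the free part of the shift action of $\Z^n$. Gao and Jackson proved that $n+2\leq\gamma_B(n)\leq\gamma_c(n)\leq 3\cdot 2^{n-2}$ for $n\geq 3$, and left open whether the growth is linear or exponential. We prove that $\gamma_c(n)\leq 2n-1$ for all $n\geq 2$, so both numbers grow linearly. The bound holds for every free continuous action on a $0$-dimensional Polish space, with rectangles of arbitrarily large and comparable side lengths. We also show that any finite family of disjoint rectangles in $\R^n$ extends to a partition with the same bound. Both results come from a local replacement theorem, in which the constant $2n-1$ is optimal in every dimension.
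\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the Borel and continuous combinatorics of actions of $\Z^n$. A recurring theme of Borel combinatorics, going back to Kechris, Solecki and Todorcevic \cite{KST}, is that a structure which is easy to build on one orbit may be harder to build on all orbits in a definable way. Here we show that for a basic geometric parameter of marker regions, definability costs less than a factor of two.

Rectangular marker regions were developed by Gao and Jackson \cite{GJ15} for their proof that actions of countable abelian groups are hyperfinite. Let $\Z^n$ act freely on a Polish space $X$. A \emph{rectangular partition} of $X$ is a partition into sets $P\cdot z$, where $z\in X$ and $P\subseteq\Z^n$ is a product of finite intervals. It is \emph{clopen} (\emph{Borel}) if, for each $g\in\Z^n$, the set of $z$ lying in the same piece as $g\cdot z$ is clopen (Borel). It is \emph{nondegenerate} if for each orbit and each $i$ some piece in that orbit contains two points of the form $y$ and $e_i\cdot y$.

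Identify an orbit with $\Z^n$, and thicken each lattice point to the closed unit cube centered at it. The pieces become closed rectangles that tile $\R^n$; this tiling is the \emph{induced regulated partition}. The rectangular partition is \emph{$\gamma$-regulated} if, on every orbit, no point of $\R^n$ is in more than $\gamma$ of these rectangles. Let $\fzn$ be the free part of the shift action on $2^{\Z^n}$. The \emph{regulation numbers} $\gamma_c(n)$ and $\gamma_B(n)$, introduced in \cite{GJ26}, are the least $\gamma$ for which $\fzn$ has a nondegenerate $\gamma$-regulated partition that is clopen, respectively Borel.

Without a definability requirement the optimal value is $n+1$ \cite[Section 4]{GJ26}. The tilings attaining it are called \emph{minimal} in \cite{GJ26}; tilings of a cube of this kind were studied earlier by Francis and Gon\c{c}alves \cite{FG}, under the name of proper tilings. For the regulation numbers, the best bounds known to us are the following.

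\begin{thm}[Gao--Jackson {\cite[Theorem 1.2]{GJ26}}]\label{thm:GJ}
We have $\gamma_B(2)=\gamma_c(2)=3$ and $\gamma_B(3)=\gamma_c(3)=5$. If $n\geq 3$, then $n+2\leq\gamma_B(n)\leq\gamma_c(n)\leq 3\cdot 2^{n-2}$.
\end{thm}

Gao and Jackson left open whether these numbers grow linearly or exponentially. Our main result settles this.

\begin{thm}\label{thm:main}
For every $n\geq 2$ we have $\gamma_c(n)\leq 2n-1$. Consequently, for $n\geq 3$,
$$ n+2\leq\gamma_B(n)\leq\gamma_c(n)\leq 2n-1. $$
\end{thm}

The upper bound agrees with the known values for $n=2,3$ and improves Theorem~\ref{thm:GJ} for every $n\geq 4$. For instance, it lowers the bound in dimension $4$ from $12$ to $7$, and in dimension $10$ from $768$ to $19$. The lower bound is quoted from Theorem~\ref{thm:GJ}; we do not improve it, and we do not determine the exact values for $n\geq 4$.

The upper bound is the case $X=\fzn$, $\ell=2$ of a stronger statement.

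\begin{thm}\label{thm:general}
For each $n\geq 2$ there is a constant $C$ with the following property. Let $\Z^n$ act freely and continuously on a $0$-dimensional Polish space $X$, and let $\ell\geq 2$ be an integer. Then $X$ has a clopen rectangular partition such that, in the regulated partition induced on any orbit,
\begin{enumerate}
\item[(i)] all side lengths are between $\ell$ and $C\ell$;
\item[(ii)] every axis-parallel cube of side length less than $\ell$ meets at most $2n-1$ rectangles.
\end{enumerate}
For a free Borel action on any Polish space the same holds with a Borel partition.
\end{thm}

There is also a finitary version. Gao and Jackson showed that, for $n\geq 3$, a finite family of disjoint subrectangles need not extend to a minimal partition \cite[Theorem 1.3]{GJ26}. A linear bound can nevertheless always be achieved.

\begin{thm}\label{thm:finite}
Let $n\geq 2$, let $K$ be a closed $n$-dimensional rectangle in $\R^n$, and let $\sS$ be a finite family of pairwise disjoint closed $n$-dimensional subrectangles of $K$. Then $\sS$ extends to a finite tiling of $K$ by rectangles in which every point lies in at most $2n-1$ rectangles.
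\end{thm}

We describe the method. If a new rectangle is inserted into a partition by cutting all the old rectangles along its faces, then each face through a point can double the number of rectangles at that point. We instead simplify the old partition one move at a time, where a move splits one rectangle or merges two. Successive moves are performed in nested windows which shrink toward the new rectangle. A face of a window then cuts at most two rectangles, so it adds at most $2$ to the count. For this we need a sequence of moves which reduces the old partition to a single rectangle and keeps the counts small along the way. The main point is that such a sequence exists globally as soon as it exists near each point (Theorem~\ref{thm:local}). This makes the insertion repeatable with no further loss.

Two ingredients come from earlier work. Markers and the placement of parallel faces far from each other are used as in \cite{GJ15} and \cite[Section 6]{GJ26}. In Lemma~\ref{lem:move} we subdivide two adjacent rectangles in opposite orders. This extends to all dimensions a device from the three-dimensional construction in \cite[Section 7]{GJ26}, and it accounts for the difference between $2n$ and $2n-1$. Gluing by combinatorial homotopies appears in a different form in the work of Poirier and Salo \cite{PS} on contractible subshifts. Apart from the lower bound in Theorem~\ref{thm:main}, our proofs are self-contained.

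Section~\ref{sec:moves} introduces moves and the local properties that we maintain. In Section~\ref{sec:windows} we show how to perform moves inside windows. Section~\ref{sec:replace} is the main section; it contains the local-to-global theorem and the replacement theorem. We deduce Theorem~\ref{thm:finite} in Section~\ref{sec:ext} and Theorem~\ref{thm:general} in Section~\ref{sec:clopen}. In Section~\ref{sec:remarks} we show that the constant in the replacement theorem is optimal, and state some questions.

\section{Moves on Locally Regulated Partitions}\label{sec:moves}

Fix $n\geq 2$. From now on a \emph{rectangle} is a set $R=[a_1,b_1]\times\cdots\times[a_n,b_n]$ with $a_i<b_i$ for all $i$. We call $a_i$ and $b_i$ its \emph{$i$-coordinates}. Its \emph{faces} are the $2n$ sets $R\cap\{x_i=a_i\}$ and $R\cap\{x_i=b_i\}$, and these two have \emph{normal vector} $e_i$. All hyperplanes have the form $\{x_i=c\}$.

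A \emph{partition} of a rectangle $K$ is a finite family of rectangles with disjoint interiors and union $K$; in \cite{GJ26} this is called a locally regulated partition. Partitions of $\R^n$ are defined in the same way, with locally finite families. If $\sP$ is a partition of $K$ and $L\subseteq K$ is a rectangle, then
$$ \sP|L=\{P\cap L\colon P\in\sP,\ P\cap\Int(L)\neq\varnothing\} $$
is a partition of $L$.

Let $x\in\Int(K)$. Following \cite{GJ26}, we write $\nu_{\sP}(x)$ for the number of members of $\sP$ that contain $x$. We call $e_i$ a \emph{boundary vector} of $x$ if $x$ lies on a face with normal vector $e_i$ of some member, and we write $\beta_{\sP}(x)$ for the number of boundary vectors. If $x\in\Int(L)$, these notions are the same for $\sP$ and $\sP|L$.

\begin{defn}
Let $P\in\sP$, and let $H$ be a hyperplane meeting $\Int(P)$. To \emph{split} $P$ along $H$ is to replace it by the two rectangles into which $H$ divides it. The reverse operation is a \emph{merge}. Either operation is a \emph{move}, and $P\cap H$ is its \emph{cut}.

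A \emph{path} is a finite sequence of partitions of one rectangle in which consecutive terms are equal or differ by a move. A \emph{collapse} of a partition $\sP$ of $K$ is a path from $\sP$ to $\{K\}$.
\end{defn}

Reversing a path, or restricting all its terms to a subrectangle, gives a path. Every partition $\sP$ of $K$ has a collapse. Indeed, the hyperplanes containing the faces of members of $\sP$ divide $K$ into a grid, and this grid can be reached by splits both from $\sP$ and from $\{K\}$.

We will constantly use the following description of a split along a hyperplane with normal vector $e_i$. At a point off the cut, it changes neither $\nu$ nor the set of boundary vectors. At a point on the cut, it increases $\nu$ by one and adds $e_i$ to the set of boundary vectors, if $e_i$ was not already there.

\begin{defn}\label{def:good}
Let $\sP$ be a partition of $K$ and let $x\in\Int(K)$.
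\begin{enumerate}
\item[(1)] $\sP$ is \emph{lean} at $x$ if $\nu_{\sP}(x)\leq\max\{1,2\beta_{\sP}(x)\}$. A path is lean at $x$ if all its terms are. ``Lean on $V$'' means lean at every point of $V$.
\item[(2)] $\sP$ is \emph{tame} at $x$ if there is a rectangle $L\subseteq K$ with $x\in\Int(L)$ such that $\sP|L$ has a collapse which is lean on $\Int(L)$.
\item[(3)] $\sP$ is \emph{good} at $x$ if it is tame at $x$ and $\nu_{\sP}(x)\leq 2n-1$.
\end{enumerate}
\end{defn}

In (2), any smaller rectangle with $x$ in its interior is also a witness. Hence all three notions depend only on the restriction of $\sP$ to an arbitrarily small rectangle about $x$, and they make sense for partitions of $\R^n$. The set of tame points is open, and $\sP$ is lean on it. A point in the interior of a member of $\sP$ is good.

\begin{lem}\label{lem:tame}
If $\sP$ is tame at $x$, and some path from $\sP$ to $\sP'$ is lean on a neighborhood of $x$, then $\sP'$ is tame at $x$.
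\end{lem}

\begin{proof}
Take a witness $L$ for $\sP$ inside that neighborhood. Reverse the path, restrict it to $L$, and follow it by the collapse of $\sP|L$.
\end{proof}

\begin{lem}\label{lem:arith}
Let $\nu,\beta,b$ be integers with $\beta\geq 0$, $b\geq 1$, $\beta+b\leq n$ and $\nu\leq\max\{1,2\beta\}$. Then $\nu+b\leq 2(\beta+b)$ and $\nu+b\leq 2n-1$.
\end{lem}

\begin{proof}
If $\beta\geq 1$, then $\nu+b\leq 2\beta+b\leq 2(\beta+b)-1$. If $\beta=0$, then $\nu+b\leq 1+b$, which is at most $2b$ and at most $n+1\leq 2n-1$.
\end{proof}

\section{Moves Inside Windows}\label{sec:windows}

In this section we carry out a path of partitions of a subrectangle within a partition of a larger rectangle. The next definition records that the change is confined.

\begin{defn}
Let $\sP$ and $\sP'$ be partitions of $K$, and let $L\subseteq K$ be a rectangle. We call $\sP'$ an \emph{$L$-modification} of $\sP$ if every member of $\sP$ disjoint from $L$ belongs to $\sP'$, and every member of $\sP'$ is contained in $L$ or in a member of $\sP$.
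\end{defn}

This relation is transitive, and it is preserved when $L$ is enlarged.

We need one operation. Let $A$ be a member of a partition, and let $R$ be a rectangle whose interior meets $A$. Let $H_1,\dots,H_q$ be distinct hyperplanes containing faces of $R$, and let $H_j^+$ be the closed half-space bounded by $H_j$ that contains $R$. Suppose that $A\cap R=A\cap H_1^+\cap\dots\cap H_q^+$. To \emph{carve} $A\cap R$ out of $A$ in the order $H_1,\dots,H_q$ is to split
$$ A\cap H_1^+\cap\dots\cap H_{j-1}^+ $$
along $H_j$, for $j=1,\dots,q$ in turn. A step is skipped if $H_j$ misses the interior of this rectangle. At the end $A\cap R$ is a member, and each $H_j$ has been used for at most one split.

\begin{lem}\label{lem:move}
Let $R\subseteq L\subseteq K$ be rectangles and let $\sP$ be a partition of $K$. Let $\sQ$ be a partition of $L$ which equals $\sP|L$ or differs from it by one move. Assume that each face of $R$ either lies in $\partial K$ or is \emph{fresh}, meaning that its hyperplane contains no face of a member of $\sP\cup\sQ$. Then there is a path from $\sP$ to an $R$-modification $\sP'$ of $\sP$ with the following properties.
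\begin{enumerate}
\item[(a)] $\sP'|R=\sQ|R$, and each $i$-coordinate of a member of $\sP'$ is an $i$-coordinate of $R$ or of a member of $\sP\cup\sQ$.
\item[(b)] Let $x\in\Int(K)$. Suppose that $\sP$ is lean at $x$ and, in case $x\in R$, that $\sQ$ is lean at $x$. Then the path is lean at $x$. If in addition $x\notin\Int(R)$, then $\nu_{\sP'}(x)\leq\max\{\nu_{\sP}(x),2n-1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The hyperplane of a face of $L$ contains a face of a member of $\sQ$. Thus the hypothesis gives $R\cap\Int(K)\subseteq\Int(L)$, and (b) is meaningful. If $\sP|R=\sQ|R$, take the constant path. Assume otherwise, and let $H_1,\dots,H_q$ be the hyperplanes of the fresh faces of $R$, so that $R=K\cap H_1^+\cap\dots\cap H_q^+$.

If the move splits $A\cap L$, where $A\in\sP$, we carve $A\cap R$ out of $A$ and then split $A\cap R$ along the same hyperplane. If the move merges $A\cap L$ and $B\cap L$, where $A,B\in\sP$, we carve $A\cap R$ out of $A$ in the order $H_1,\dots,H_q$. We then carve $B\cap R$ out of $B$ in the order $H_q,\dots,H_1$, and merge $A\cap R$ with $B\cap R$. See Figure~\ref{fig:carve}. In both cases the result is an $R$-modification satisfying (a).

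\begin{figure}[ht]
\begin{tikzpicture}[scale=0.55]
\fill[gray!25] (2,1.3) rectangle (4,2.7);
\draw (0,0) rectangle (6,4);
\draw (2,0)--(2,4) (4,0)--(4,4) (2,1.3)--(4,1.3) (2,2.7)--(4,2.7);
\node at (3,2) {$R$};
\node at (3,-0.6) {$A$};
\fill[gray!25] (11,1.3) rectangle (13,2.7);
\draw (9,0) rectangle (15,4);
\draw (9,1.3)--(15,1.3) (9,2.7)--(15,2.7) (11,1.3)--(11,2.7) (13,1.3)--(13,2.7);
\node at (12,2) {$R$};
\node at (12,-0.6) {$B$};
\end{tikzpicture}
\caption{Carving in opposite orders, seen from the two sides of the common face of $A$ and $B$ when $n=3$.}\label{fig:carve}
\end{figure}

Fix $x$ as in (b), and put $\nu_0=\nu_{\sP}(x)$ and $\beta_0=\beta_{\sP}(x)$. At any moment, let $b$ be the number of $j$ such that $x$ lies on a cut already made along $H_j$. These $b$ hyperplanes are distinct and pass through $x$, so they have distinct normal vectors. By freshness, none of these is a boundary vector of $x$ for $\sP$, nor for $\sQ$ when $x\in R$. Thus $\beta(x)=\beta_0+b$ throughout the carving.

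Note also the following. If $x\in A\cap R$ and $x\notin\Int(R)$, then $x$ lies on some $H_j$. For each such $j$, freshness ensures that the split along $H_j$ in the carving of $A$ is not skipped, and $x$ lies on its cut. So in this situation $b\geq 1$ at the end.

Case 1: the move is a split. During the carving, the values of $(\nu,\beta)$ at $x$ are $(\nu_0+b,\beta_0+b)$. The last split changes nothing at $x$ unless $x$ lies on its cut. If it does, then $x\in A\cap R$, and the final values are $(\nu_{\sQ}(x)+b,\beta_{\sQ}(x)+b)$. By Lemma~\ref{lem:arith}, every term of the path is lean at $x$, and $\nu_{\sP'}(x)\leq 2n-1$ if $b\geq 1$ at the end. If $b=0$ at the end and $x\notin\Int(R)$, then $x\notin A\cap R$, so $\nu_{\sP'}(x)=\nu_0$.

Case 2: the move is a merge, and $x\notin A\cap B\cap R$. The cuts along $H_j$ in $A$ and in $B$ are contained, respectively, in
$$ A\cap H_j\cap\bigcap_{i<j}H_i^+ \qquad\text{and}\qquad B\cap H_j\cap\bigcap_{i>j}H_i^+. $$
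The intersection of these sets is contained in $A\cap B\cap R$. Hence $x$ lies on at most one cut along each $H_j$. It does not lie on the cut of the final merge, which is $A\cap B\cap R$. So the values at $x$ are $(\nu_0+b,\beta_0+b)$ throughout, and (b) follows from Lemma~\ref{lem:arith}.

Case 3: the move is a merge, and $x\in A\cap B\cap R$. Here $\beta_0\geq 1$, so $\nu_0\leq 2\beta_0$. During the carving we have $\nu(x)\leq\nu_0+2b\leq 2\beta(x)$. It remains to consider $\sP'$. If $x\in\Int(R)$, then $\sP'$ agrees with $\sQ$ near $x$, so it is lean at $x$. Otherwise $b\geq 1$, and $x$ belongs to a piece of $A$ that was cut off in the carving. That piece survives the merge, and it has a face through $x$ in the hyperplane separating $A$ from $B$. Thus the merge removes no boundary vector of $x$, and
$$ \nu_{\sP'}(x)\leq\nu_0+2b-1\leq 2(\beta_0+b)-1=2\beta_{\sP'}(x)-1\leq 2n-1. $$
This proves (b) in all cases.
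\end{proof}

We now apply this to the moves of a collapse, giving each move its own window.

\begin{lem}\label{lem:path}
Let $R\subseteq L\subseteq K$ be rectangles such that each face of $R$ either lies in $\partial K$ or lies in a hyperplane meeting $\Int(L)$. Let $\sP$ be a partition of $K$ which is lean on a set $V\subseteq\Int(K)$, and suppose that $\sP|L$ has a collapse which is lean on $V\cap\Int(L)$. Then there is a path, lean on $V$, from $\sP$ to an $L$-modification $\sP'$ such that
\begin{enumerate}
\item[(a)] some $P^*\in\sP'$ satisfies $R\subseteq P^*$ and $R\cap\Int(K)\subseteq\Int(P^*)$;
\item[(b)] $\nu_{\sP'}(x)\leq\max\{\nu_{\sP}(x),2n-1\}$ for all $x\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sQ_0,\dots,\sQ_N$ be the collapse, with $N\geq 1$. Call the coordinates of members of $\sP,\sQ_0,\dots,\sQ_N$ \emph{old}. Choose $\epsilon_1>\dots>\epsilon_N>0$, and obtain $R_j$ from $R$ by moving each face not in $\partial K$ outward by $\epsilon_j$. Take $\epsilon_1$ so small that no face, after leaving its initial position, reaches an old coordinate in its direction. With $R_0=L$ we then have $R_0\supseteq R_1\supseteq\dots\supseteq R_N\supseteq R$.

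Starting from $\sP_0=\sP$, we construct partitions $\sP_j$ of $K$ with $\sP_j|R_j=\sQ_j|R_j$. To obtain $\sP_j$, apply Lemma~\ref{lem:move} to the rectangles $R_j\subseteq R_{j-1}\subseteq K$ and the partitions $\sP_{j-1}$ and $\sQ_j|R_{j-1}$. The moved faces of $R_j$ are fresh, because by Lemma~\ref{lem:move}(a) all coordinates occurring so far are old or belong to $R_1,\dots,R_{j-1}$. By induction and Lemma~\ref{lem:move}(b), each of the resulting paths is lean on $V$. Concatenate them and let $\sP'=\sP_N$. This is an $L$-modification of $\sP$, and $\sP'|R_N=\{R_N\}$ gives (a).

For (b), let $x\in V$. Let $j\geq 1$ be largest with $x\in\Int(R_j)$, and put $j=0$ if there is no such index. Lemma~\ref{lem:move}(b), applied to the steps after the $j$-th, gives
$$ \nu_{\sP'}(x)\leq\max\{\nu_{\sP_j}(x),2n-1\}. $$
This suffices if $j=0$. If $j=N$, then $\nu_{\sP'}(x)=1$. If $0<j<N$, then $x\in\Int(R_j)\setminus\Int(R_{j+1})$, so some $x_i$ is not an old $i$-coordinate. Hence $\beta_{\sQ_j}(x)\leq n-1$. Since $\sP_j$ agrees with $\sQ_j$ near $x$ and $\sQ_j$ is lean at $x$, we get $\nu_{\sP_j}(x)\leq 2n-2$.
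\end{proof}

\section{The Replacement Theorem}\label{sec:replace}

To use Lemma~\ref{lem:path} we need collapses on large rectangles, whereas tameness supplies them only on small ones. We first close this gap.

Fix a partition $\sP$ of $K$ and an open set $V\subseteq\R^n$. Call a rectangle $L\subseteq K$ \emph{$V$-collapsible} if $\sP|L$ has a collapse which is lean on $V\cap\Int(L)$. Every subrectangle of a $V$-collapsible rectangle is $V$-collapsible.

\begin{lem}\label{lem:glue}
Let $L\subseteq K$ be a rectangle with $i$-coordinates $a<b$, and let $a<u<v<b$. If
$$ L^-=L\cap\{x_i\leq v\}\qquad\text{and}\qquad L^+=L\cap\{x_i\geq u\} $$
are $V$-collapsible, then so is $L$.
\end{lem}

\begin{proof}
Put $W=V\cap\Int(L)$. Since $\Int(L)=\Int(L^-)\cup\Int(L^+)$, the partition $\sP|L$ is lean on $W$. Choose $w\in(u,v)$ and let $R=L\cap\{u\leq x_i\leq w\}$. Apply Lemma~\ref{lem:path} to $R\subseteq L^-\subseteq L$. We obtain a path $\Pi$, lean on $W$, from $\sP|L$ to a partition $\sP'$ of $L$ with a member $P^*\supseteq R$. Necessarily
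$$ P^*=L\cap\{s\leq x_i\leq s'\}\qquad\text{with } s\leq u<w\leq s'. $$
Every other member of $\sP'$ is contained in one of
$$ T^-=L\cap\{x_i\leq s\}\subseteq L^-,\qquad T^+=L\cap\{x_i\geq s'\}\subseteq L^+. $$
Either of these sets is to be ignored if its interior is empty.

Restrict the reverse of $\Pi$ to $T^-$, and follow it by the given collapse of $\sP|L^-$, also restricted to $T^-$. This is a collapse of $\sP'|T^-$ which is lean on $W\cap\Int(T^-)$. In the same way we get a collapse of $\sP'|T^+$. Starting from $\sP'$, perform the moves of these two collapses, keeping $P^*$ fixed.

We check that all the resulting partitions of $L$ are lean at each $x\in W$. This is clear if $x$ is interior to $T^-$, $P^*$ or $T^+$. Suppose $x_i=s$; the case $x_i=s'$ is symmetric. Since $W$ is open, $y=x-\epsilon e_i$ is in $W\cap\Int(T^-)$ for small $\epsilon>0$. For small enough $\epsilon$, the members containing $x$ are $P^*$ and the members containing $y$. The boundary vectors of $x$ are those of $y$ together with $e_i$, which is not a boundary vector of $y$. So $\nu(x)=\nu(y)+1$ and $\beta(x)=\beta(y)+1$, and Lemma~\ref{lem:arith} gives leanness at $x$.

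We have reached a partition of $L$ into at most three parallel slabs. Merge them. Partitions into parallel slabs are lean everywhere, so the whole path is a collapse of $\sP|L$ which is lean on $W$.
\end{proof}

\begin{thm}\label{thm:local}
Let $L\subseteq K$ be a rectangle. If every point of $L$ has a neighborhood, relative to $L$, which is a $V$-collapsible rectangle, then $L$ is $V$-collapsible.
\end{thm}

\begin{proof}
Suppose not. By Lemma~\ref{lem:glue}, if a rectangle is not $V$-collapsible, then in any given direction either its lower two thirds or its upper two thirds is not $V$-collapsible. Running cyclically through the directions, we obtain a decreasing sequence of subrectangles of $L$, none of them $V$-collapsible, whose diameters tend to $0$. They shrink to a point of $L$, so one of them is contained in a $V$-collapsible rectangle. This is a contradiction.
\end{proof}

The next theorem says that a rectangle can be cleared without spoiling a given closed set of good points. Nothing is assumed about the partition away from that set.

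\begin{thm}[Replacement]\label{thm:replace}
Let $R$, $L$, $K$ be rectangles with $R\subseteq\Int(L)$ and $L\subseteq\Int(K)$. Let $\sP$ be a partition of $K$, and let $G\subseteq\R^n$ be a closed set such that $\sP$ is good at every point of $G\cap\Int(K)$. Then $\sP$ has an $L$-modification $\sP'$ such that
\begin{enumerate}
\item[(a)] $R$ is contained in the interior of a member of $\sP'$;
\item[(b)] $\sP'$ is good at every point of $(G\cup R)\cap\Int(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z$ be the set of points of $L$ at which $\sP$ is not tame. It is compact and disjoint from $G$, so it has a closed neighborhood $Z'$ disjoint from $G$. Let $V$ be the set of points of $\Int(K)\setminus Z'$ at which $\sP$ is tame. Then $V$ is open, $V\supseteq G\cap\Int(K)$, and $\sP$ is lean on $V$.

We verify the hypothesis of Theorem~\ref{thm:local} at each $x\in L$. If $x\notin Z$, intersect $L$ with a rectangle witnessing tameness at $x$. If $x\in Z$, intersect $L$ with a small cube about $x$ contained in $Z'$. The resulting rectangle misses $V$, and it is $V$-collapsible because every partition has a collapse. Hence $L$ is $V$-collapsible.

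Lemma~\ref{lem:path} now gives a path, lean on $V$, from $\sP$ to an $L$-modification $\sP'$ satisfying (a). In particular $\sP'$ is good on $R$. Since $V$ is open, Lemma~\ref{lem:tame} shows that $\sP'$ is tame on $V$. For $x\in G\cap\Int(K)$, Lemma~\ref{lem:path}(b) gives $\nu_{\sP'}(x)\leq 2n-1$.
\end{proof}

\section{Extending Disjoint Rectangles}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose pairwise disjoint rectangles $L_A$, for $A\in\sS$, with $A\subseteq\Int(L_A)$. Choose a rectangle $K'$ whose interior contains $K$ and all the $L_A$. We start with the partition $\{K'\}$ and add the members of $\sS$ one at a time, keeping the partition good at every point of $\Int(K')$.

To add $A$, apply Theorem~\ref{thm:replace} to $A\subseteq L_A\subseteq K'$, with $G=K'$. We obtain a member $P$ with $A\subseteq\Int(P)$. Choose a rectangle $A'\subseteq\Int(P)$ with $A\subseteq\Int(A')$, such that no hyperplane of a face of $A'$ contains a face of a current member. Carve $A'$ out of $P$, and then carve $A$ out of $A'$.

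For each of these splits, its normal vector is not yet a boundary vector at any point of its cut. In the first carving this holds by the choice of $A'$. In the second, the cuts lie in $\Int(P)$, where the only faces present lie in hyperplanes of $A'$ or in previously used hyperplanes of $A$. So each split raises both $\nu$ and $\beta$ by one on its cut. By Lemma~\ref{lem:arith} it preserves leanness and the bound $2n-1$, and by Lemma~\ref{lem:tame} it preserves tameness.

Now $A$ is a member. The members of $\sS$ added earlier are disjoint from $L_A$ and different from $P$, so they are still members. When all of $\sS$ has been added, restrict the partition to $K$.
\end{proof}

\section{Clopen Regulated Partitions of Free Actions}\label{sec:clopen}

In this section we prove Theorem~\ref{thm:general}. We begin with a partition whose regulation number is uncontrolled, and apply Theorem~\ref{thm:replace} around each marker in a bounded number of rounds. The remaining issue is to leave enough room for all the new faces to be placed at half-integers, that is, at elements of $\Z+\frac12$.

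\subsection{Two lemmas}

A set of reals is \emph{$\lambda$-separated} if its distinct elements differ by at least $\lambda$.

\begin{lem}\label{lem:discrete}
For each $h$ there is an integer $N(h)\geq 1$ with the following property. Let $\lambda>0$, and let $D_1,\dots,D_n\subseteq\R$ be $(N(h)+1)\lambda$-separated sets with at most $h$ elements each. Suppose that in Theorem~\ref{thm:replace} the set $G$ is a finite union of rectangles, and that these rectangles, $R$, $L$, $K$ and the members of $\sP$ all have their $i$-coordinates in $D_i$ for each $i$. Then $\sP'$ can be chosen with all $i$-coordinates in
$$ D_i+\{0,\lambda,2\lambda,\dots,N(h)\lambda\}. $$
\end{lem}

\begin{proof}
A map $(x_1,\dots,x_n)\mapsto(\phi_1(x_1),\dots,\phi_n(x_n))$, where the $\phi_i$ are increasing homeomorphisms of $\R$, preserves every notion in Theorem~\ref{thm:replace}. Such a map sends each $D_i$ into $\{1,\dots,h\}$. There are only finitely many instances $(R,L,K,\sP,G)$ with coordinates in $\{1,\dots,h\}$. Choose a solution $\sP'$ for each, and let $N(h)$ bound the number of $i$-coordinates occurring in any chosen solution, for all $i$.

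The given instance thus has a solution with at most $N(h)$ distinct $i$-coordinates, all in $[\min D_i,\max D_i]$. Choose $\phi_i$ fixing $D_i$ pointwise as follows. If $a<a'$ are consecutive elements of $D_i$, it sends the $i$-coordinates of the solution lying in $(a,a')$ to $a+\lambda,a+2\lambda,\dots$, in order. There is room because $a'-a\geq(N(h)+1)\lambda$. The resulting map preserves the instance, so it carries the solution to one of the required form.
\end{proof}

Now fix an action on $X$ as in Theorem~\ref{thm:general}. We treat the continuous case; for the Borel case, read ``Borel'' for ``clopen'' throughout. Let $\rho$ be the $\ell_\infty$-metric on $\R^n$, transferred to each orbit, with different orbits at infinite distance. The next lemma is standard (compare \cite{KST} and \cite[Lemma 2.1]{GJ15}), and we include the proof for completeness.

\begin{lem}\label{lem:markers}
For each integer $r\geq 1$ there is a clopen $M\subseteq X$ such that distinct points of $M$ are more than $r$ apart and every point of $X$ is within $r$ of $M$. For each integer $T\geq 1$, the set $M$ has a clopen coloring with at most $(2T)^n$ colors in which distinct points of the same color are more than $Tr$ apart.
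\end{lem}

\begin{proof}
Call a set \emph{$t$-discrete} if its distinct points are more than $t$ apart. We first show that any clopen $Y\subseteq X$ has a clopen maximal $t$-discrete subset. Let $U$ range over a countable base for $X$, taken to consist of clopen sets in the continuous case. The sets
$$ \{z\in U\colon g\cdot z\notin U\text{ whenever }0<\rho(g,\vec 0)\leq t\} $$
are clopen and $t$-discrete, and by freeness they cover $X$. Refine them to a clopen partition $U_0,U_1,\dots$ of $X$. Recursively let $M_j$ consist of the points of $Y\cap U_j$ that are more than $t$ from $\bigcup_{i<j}M_i$. Then $\bigcup_jM_j$ is maximal $t$-discrete in $Y$. It is clopen because its intersection with each $U_j$ is clopen.

Taking $Y=X$ and $t=r$ gives $M$. A ball of radius $Tr$ is covered by $(2T)^n$ cubes of side length $r$, so it contains at most $(2T)^n$ points of $M$. Repeatedly remove a clopen maximal $Tr$-discrete subset from what remains of $M$. Each remaining point loses a point within distance $Tr$ at every step, so nothing remains after $(2T)^n$ steps.
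\end{proof}

\subsection{The marker cubes}

Define constants depending only on $n$ by
$$ k=44^n,\qquad T=40(k+2),\qquad \mu=(2T)^n, $$
$$ q_0=1,\qquad q_{j+1}=q_j\bigl(N(6\mu q_j)+1\bigr)\quad(0\leq j<k). $$
Given $\ell$, put
$$ d=q_k\ell,\qquad r=(72n\mu+1)d,\qquad \lambda_j=d/q_j,\qquad t_j=20(j+1)r. $$
The $\lambda_j$ are integers, and $\lambda_k=\ell$.

Let $M$ be given by Lemma~\ref{lem:markers} for this $r$, and call its points \emph{markers}. Give them clopen \emph{colors} $1,\dots,k$ so that distinct markers of the same color are more than $22r$ apart. We describe the construction on one orbit, identified with $\Z^n\subseteq\R^n$, and check definability at the end.

Each marker $m$ receives an \emph{offset} $o_m\in\{0,\dots,r-1\}$. Let $R_m$, $L_m$ and $K_m$ be the closed $\rho$-balls about $m$ of radii
$$ r+o_m+\tfrac12,\qquad 2r+o_m+\tfrac12,\qquad 10r+o_m+\tfrac12, $$
respectively. Their six $i$-coordinates are the \emph{basic $i$-coordinates} of $m$; they are half-integers at least $r$ apart. We choose the offsets so that
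\begin{itemize}
\item[($*$)] if $m\neq m'$ and $\rho(m,m')\leq Tr$, then for each $i$, every basic $i$-coordinate of $m$ is at least $d$ from every basic $i$-coordinate of $m'$.
\end{itemize}
To do so, take a second clopen coloring in which markers of the same color are more than $Tr$ apart, and treat its classes in order. At most $\mu$ markers are within $Tr$ of $m$, and each one already treated excludes at most $36n\cdot 2d$ values of $o_m$. Since $72n\mu d<r$, some value remains, and we take the least. The second coloring plays no further role.

The cubes $R_m$ cover $\R^n$. The three radii are less than $2r$, $3r$ and $11r$, respectively, so the cubes $K_m$ of any one color are pairwise disjoint.

For $p\in\R^n$, $0\leq j\leq k$ and $t\leq Tr/2=t_k+20r$, let $D_i^j(p,t)$ be the set of numbers
$$ a+s\lambda_j, $$
where $s\in\{0,\dots,q_j-1\}$ and $a$ is a basic $i$-coordinate of a marker within $t$ of $p$. These are half-integers, and there are at most $6\mu q_j$ of them. By ($*$) the numbers $a$ are $d$-separated. Since $s\lambda_j\leq d-\lambda_j$, the set $D_i^j(p,t)$ is $\lambda_j$-separated. For $j<k$, writing $N_j=N(6\mu q_j)$, we have $\lambda_j=(N_j+1)\lambda_{j+1}$ and
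\begin{equation}\label{eq:refine}
D_i^j(p,t)+\{0,\lambda_{j+1},\dots,N_j\lambda_{j+1}\}=D_i^{j+1}(p,t).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:general}}

We construct partitions $\sP_0,\dots,\sP_k$ of $\R^n$ with the following properties.
\begin{enumerate}
\item[(1)] All side lengths of members of $\sP_j$ are at most $6r$.
\item[(2)] If $p\in P\in\sP_j$, then the $i$-coordinates of $P$ are in $D_i^j(p,t_j)$.
\item[(3)] $\sP_j$ is good at every point of $R_m$, for every marker $m$ of color at most $j$.
\end{enumerate}

To define $\sP_0$, divide each $R_m$ into a grid using the hyperplanes of the faces of all $R_{m'}$ that meet $R_m$. Keep those grid rectangles which are not contained in any $R_{m'}$ of smaller color. A kept rectangle has interior disjoint from every such $R_{m'}$, so the kept rectangles form a partition of $\R^n$. Property (1) is clear and (3) is vacuous. Property (2) holds because the markers used for a rectangle are within $6r$ of each of its points.

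Suppose that $\sP_j$ has been defined, with $j<k$, and let $m$ have color $j+1$. Let $G$ be the union of the cubes $R_{m'}$ of color at most $j$ that meet $K_m$, and let
$$ D_i=D_i^j(m,t_j+11r). $$
By (2), the $i$-coordinates of the members of $\sP_j|K_m$ are in $D_i$. So are those of $R_m$, $L_m$, $K_m$ and the cubes making up $G$. By (3), $\sP_j$ is good on $G$. We may therefore apply Lemma~\ref{lem:discrete}, with $h=6\mu q_j$ and $\lambda=\lambda_{j+1}$, to $R_m\subseteq L_m\subseteq K_m$, the partition $\sP_j|K_m$ and the set $G$. We obtain an $L_m$-modification $\sP'_m$ which is good on $(G\cup R_m)\cap\Int(K_m)$. By \eqref{eq:refine}, its $i$-coordinates are in $D_i^{j+1}(m,t_j+11r)$.

Only members meeting $L_m$ are changed. By (1) these lie within $9r$ of $m$, hence in $\Int(K_m)$, so they are members of $\sP_j$ itself. We can thus make the same change in $\sP_j$. The cubes $K_m$ of color $j+1$ are disjoint, so we can do this for all of them at once. Let $\sP_{j+1}$ be the result.

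Each new member is contained in some $L_m$ or in an old member, which gives (1). Each point of a new member created at $m$ is within $9r$ of $m$, and $t_j+11r+9r=t_{j+1}$, which gives (2). For (3), consider a point of a cube $R_{m'}$ of color at most $j+1$. If it lies in $\Int(K_m)$ for some $m$ of color $j+1$, then it lies in the corresponding set $G\cup R_m$, and it is good by the choice of $\sP'_m$. Otherwise $m'$ has color at most $j$, and the partition is unchanged near the point. This completes the construction.

Since the cubes $R_m$ cover $\R^n$, the partition $\sP_k$ is good everywhere. In particular $\nu_{\sP_k}(x)\leq 2n-1$ for all $x$. By (1) and (2), its side lengths are between $\lambda_k=\ell$ and $6r=C\ell$, where $C=6(72n\mu+1)q_k$. This proves (i).

For (ii), let $Q=I_1\times\dots\times I_n$ be a closed cube of side length less than $\ell$, with center $p$. All members meeting $Q$ have their $i$-coordinates in the $\ell$-separated set $D_i^k(p,t_k+r)$, which has at most one element in $I_i$. Let $x_i$ be that element if it exists, and any element of $I_i$ otherwise. The $i$-th side of a member meeting $Q$ either contains $I_i$ or has an endpoint in $I_i$. In both cases it contains $x_i$. So every member meeting $Q$ contains $x=(x_1,\dots,x_n)$, and there are at most $2n-1$ of them.

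It remains to check definability. The only choice not yet specified is that of $\sP'_m$. It is a choice among finitely many partitions of $K_m$ with half-integer coordinates. Fix an enumeration of all finite families of rectangles with half-integer coordinates, and choose the admissible $\sP'_m$ whose translate by $-m$ comes first. The whole construction then commutes with translations of $\Z^n$. Hence, if $\sP_k^z$ denotes the partition obtained by identifying $g\cdot z$ with $g$, the sets
$$ (P\cap\Z^n)\cdot z\qquad(z\in X,\ P\in\sP_k^z) $$
form a rectangular partition of $X$. Since all coordinates are half-integers, the regulated partition it induces on the orbit of $z$ is $\sP_k^z$.

There are $k$ rounds, and each uses information from a bounded distance. So whether $z$ and $g\cdot z$ lie in the same piece is determined by the markers, their colors and their offsets in a ball about $z$ whose radius does not depend on $z$. These data are clopen, and therefore the partition is clopen. This completes the proof of Theorem~\ref{thm:general}. \qed

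\medskip

The space $\fzn$ is $0$-dimensional and Polish, and a partition satisfying (i) with $\ell\geq 2$ is nondegenerate. Theorem~\ref{thm:main} follows.

\section{Remarks on the Constant $2n-1$}\label{sec:remarks}

The constant in Theorem~\ref{thm:replace} cannot be lowered, even when the initial partition has only two members. The count below generalizes the observation, used in dimension $3$ in \cite{FG} and \cite[Section 5]{GJ26}, that a concave corner of a flat surface formed by faces requires five rectangles.

\begin{prop}\label{prop:sharp}
Let $K=[-2,2]^n$ and $L=[-1,1]^n$, and let $\sP$ be the partition of $K$ into two halves by $H=\{x_n=0\}$. If $\sP'$ is an $L$-modification of $\sP$ with a member containing $\vec 0$ in its interior, then $\nu_{\sP'}(p)\geq 2n-1$ for some $p\in L$.
\end{prop}

\begin{proof}
Call a member of $\sP'$ \emph{crossing} if its interior meets $H$. There is a crossing member, and all crossing members are contained in $L$. Among them choose $A=\prod_i[a_i,b_i]$ with $a_1+\dots+a_{n-1}$ least, and let $p=(a_1,\dots,a_{n-1},0)$. For sufficiently small $\epsilon>0$, the points
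$$ q^{\pm}=p+\epsilon(e_1+\dots+e_{n-1})\pm\epsilon e_n $$
lie in $\Int(A)$. For $i<n$, let $B_i^{\pm}$ be the member containing $q^{\pm}-2\epsilon e_i$. It also contains $p$.

The lower $j$-coordinate of $B_i^{\pm}$ is at most $a_j$ for all $j<n$, and is less than $a_i$ for $j=i$. By the choice of $A$, the member $B_i^{\pm}$ is not crossing. So the $B_i^+$ lie on one side of $H$, the $B_i^-$ lie on the other, and all of them differ from $A$. If $B_i^+=B_j^+$ with $i\neq j$, then this rectangle contains $q^+\in\Int(A)$, which is impossible. The same argument applies to the $B_i^-$. Thus $p$ lies in $1+2(n-1)$ distinct members.
\end{proof}

Proposition~\ref{prop:sharp} is not a lower bound for $\gamma_c(n)$, since a global construction need not proceed by local replacements. Any lower bound above $n+1$ must also use properties of the particular action. The translation action of $\Z^n$ on itself has a nondegenerate minimal partition \cite[Sections 4 and 6]{GJ26}, and we have used the bound $n+2$ only for the shift.

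The first undetermined case now has only two possible values.

\begin{ques}
Is $\gamma_c(4)$ equal to $6$ or to $7$? What about $\gamma_B(4)$?
\end{ques}

\begin{ques}
Is $\gamma_B(n)-n$ unbounded? Is $\gamma_c(n)=2n-1$ for all $n\geq 2$?
\end{ques}

The question from \cite{GJ26} of whether $\gamma_B(n)$ and $\gamma_c(n)$ can differ also remains open. By Theorem~\ref{thm:main}, their ratio is always less than $2$.

\end{document}
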